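\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[An effective curvature estimate in $\R^m$]
{An effective curvature estimate for minimal surfaces in $\R^m$
whose Gauss map omits hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the constant in the Osserman--Ru curvature estimate by an explicit
power of $1/L$, where $L$ is the least determinant formed from the omitted
hyperplanes. This holds as soon as more than $m(m+1)/2$ hyperplanes are
omitted. If at least $8m^4$ are omitted the bound is $C(m)L^{-2}$, and the
exponent $2$ is optimal for every $m\ge4$.
\end{abstract}
\maketitle

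\section{Introduction}

Our aim is to find how the curvature estimate of Osserman and Ru depends on
the omitted hyperplanes. Let $H_1,\dots,H_q$ be hyperplanes in
$\PP^{m-1}(\C)$, defined by linear forms $\ell_1,\dots,\ell_q$ of norm one,
and put
\[
L=\min_{j_1<\dots<j_m}|\det(\ell_{j_1},\dots,\ell_{j_m})|.
\]
Then $L\le1$, and general position means that $L>0$. For a point $p$ of a
minimal surface, $K(p)$ denotes the Gauss curvature and $d(p)$ the geodesic
distance to the boundary. We read $0\cdot\infty$ as $0$.

\begin{theorem}[Main Theorem]
For each $m\ge3$ there is an effectively computable constant $C(m)$ with the
following property. Let $x:M\to\R^m$ be a minimal immersion whose generalized
Gauss map omits hyperplanes $H_1,\dots,H_q$ in general position, and let
$p\in M$.
\begin{enumerate}
\item[(a)] If $q>m(m+1)/2$, then
\[ |K(p)|^{1/2}d(p)\le C(m)\,L^{-A},\qquad A=200^m. \]
\item[(b)] If $q\ge8m^4$, then
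\[ |K(p)|^{1/2}d(p)\le C(m)\,L^{-2}. \]
\end{enumerate}
For $m\ge4$ no such estimate holds with an exponent less than $2$, however
large $q$ is, and even if the constant is allowed to depend on $q$.
\end{theorem}

Part (a) is a quantitative form of the following result.

\begin{theorem}[Osserman--Ru \cite{OR}]
If the Gauss map of a minimal surface in $\R^m$ omits more than $m(m+1)/2$
hyperplanes in general position, then $|K(p)|^{1/2}d(p)$ is bounded by a
constant depending only on the hyperplanes.
\end{theorem}

Theorem 1.2 was deduced, by a compactness argument in the manner of Ros, from
the theorem of Fujimoto \cite{F2} and Ru \cite{R} that a complete surface
with this property is a plane. The argument gives no information about the
constant. The number $m(m+1)/2$ cannot be lowered; see \cite{F4} for odd $m$
and \cite{K} for even $m$. Theorem 1.2 has since been extended to other
conditions on the Gauss map and to other conformal metrics, for example in
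\cite{LP}, \cite{CLLR} and \cite{CH}, again by means of normal families. We
know of no earlier bound for its constant when $m\ge4$.

For the classical Gauss map of a surface in $\R^3$, the dependence of the
constant in Fujimoto's five point estimate \cite{F1} is understood.

\begin{theorem}[Fujimoto \cite{F3}, Liu \cite{Li}]
If the Gauss map of a minimal surface in $\R^3$ omits five points of the
sphere at mutual distances at least $L_0$, then
$|K(p)|^{1/2}d(p)\le CL_0^{-3}$ with an absolute constant $C$. The exponent
$3$ is optimal.
\end{theorem}

Fujimoto proved this with an additional factor $\log^2(1/L_0)$, which Liu
recently removed. Part (b) of Theorem 1.1 is a result of the same precision
in higher dimensions. One would like to have the exponent $2$ for all
$q>m(m+1)/2$. We have not been able to prove or disprove this, and we do not
expect the exponent in (a) to be close to the truth. In the whole range we
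do obtain the exponent $2$ when the determinants are comparable to one
another; see Remark 3.1.

Fujimoto's method in $\R^m$ needs a lower bound for the Wronskian of the
Gauss map. None is available when the map is close to a linearly degenerate
one, and the dimension of the approximating subspace may change from one part
of the surface to another. We therefore attach auxiliary functions to all
the associated curves, and show that their maximum gives a single subharmonic
weight. Distinguishing cases by the sizes of Wronskians is an idea that goes
back to Bloch and Cartan \cite{Ca}. The proof uses neither Theorem 1.2 nor the
theorem of Fujimoto and Ru.

\section{Some lemmas}

In this section and the next, until the proof of the Main Theorem, $q$ is
either $m(m+1)/2+1$ or $8m^4$. The letter $C$ stands for positive constants,
not always the same, that can be computed from $m$. We write $D$ for the unit
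disc and $\lambda=2/(1-|z|^2)$, so that $\Delta\log\lambda=\lambda^2$. For
$T\subset\{1,\dots,q\}$, let $\pr_T$ be the projection of $\C^q$ onto the
coordinate subspace $\C^T$.

Fix an $m$-dimensional subspace $V\subset\C^q$ and a number $\Lambda$ such that
\begin{equation}\label{gp}
\max_{j\in J}|\xi_j|\ge e^{-\Lambda}|\xi|
\qquad\text{for all }\xi\in V\text{ and all }J\text{ with }|J|=m.
\end{equation}
This remains true when $\Lambda$ is increased. We assume throughout that
$\Lambda$ exceeds a suitable constant computable from $m$. Let
$f=(f_1,\dots,f_q):D\to V$ be a holomorphic map whose components have no
zeros, and put
\[ \mu_j=\log(|f|/|f_j|)\ge0. \]
The differences $\mu_i-\mu_j$ are harmonic. By \eqref{gp}, at each point at
most $m-1$ of the $\mu_j$ exceed $\Lambda$.

The first lemma is essentially the effective Landau--Schottky theorem of
Cherry and Eremenko \cite{CE}, which rests on the method of Eremenko and
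Sodin \cite{ES}. We include a short proof along their lines.

\begin{lemma}\label{landau}
There is an index $i$ such that $\mu_i\le C\Lambda$ for $|z|\le1/10$.
\end{lemma}

\begin{proof}
Let $S\ge2$ be a constant, to be chosen. Call a closed disc \emph{good} if
some $\mu_i$ is at most $S\Lambda$ on it, and suppose that $\bar D(0,1/10)$
is not good. Starting from this disc, replace $\bar D(a,r)$ by a disc
$\bar D(b,r/2)$ that is not good and has $|b-a|\le4r$, as long as there is
one. The inequality $|a|+8r\le4/5$ is preserved, and all sufficiently small
discs in $|z|\le4/5$ are good, so the process stops. After an affine change
of variable, the closed unit disc is not good, while $\bar D(b,1/2)$ is good
for all $|b|\le4$.

If $\mu_i\le S\Lambda$ on $\bar D(b,1/2)$, the harmonic function
$\mu_j-\mu_i+S\Lambda$ lies there between $\mu_j$ and $\mu_j+S\Lambda$.
Harnack's inequality gives
\[ \mu_j(z)+S\Lambda\le4(\mu_j(b)+S\Lambda)\qquad(|z-b|\le1/4). \]
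Let $A_j$ be the part of the unit circle where $\mu_j\le\Lambda$. By
iteration, if $A_j\ne\emptyset$ then $\mu_j\le cS\Lambda$ on $|z|\le4$, with
an absolute constant $c$.

Give the circle measure $1$. Each of its points lies in at least
$q-m+1>q/2$ of the sets $A_j$, so some $A_i$ has measure greater than $1/2$.
Any $m$ of the $A_j$ cover $A_i$. Hence $A_i\cap A_j$ has measure at least
$1/(2m)$ for all but $m-1$ indices $j$, and so for at least $m$ of them.

For such a $j$ put $h=\mu_j-\mu_i$. Its Fourier coefficients on the unit
circle satisfy $|\hat h(n)|\le cS\Lambda4^{-|n|}$. Thus
$H(z)=\sum\hat h(n)z^n$ is holomorphic and bounded by $3cS\Lambda$ on
$1/2\le|z|\le2$, and $|H|\le\Lambda$ on $A_i\cap A_j$. The two constants
theorem in the annuli $1/2<|z|<1$ and $1<|z|<2$ gives
$|H|\le(3cS)^{1-\omega}\Lambda$ on the circles $|z|=2/3$ and $|z|=3/2$,
where $\omega>0$ depends only on $m$. By the maximum principle the same bound
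holds for $H$ on $|z|=1$, and then for $h$ on $|z|\le1$.

At each point, one of these $m$ indices has $\mu_j\le\Lambda$. Therefore
$\mu_i\le(1+(3cS)^{1-\omega})\Lambda$ on the closed unit disc. For large $S$
this disc is good, a contradiction.
\end{proof}

For $1\le k\le m$ let $W_k=f\wedge f'\wedge\dots\wedge f^{(k-1)}$, and let
$W_0=1$. The components of $W_k$ are the Wronskians $W_I$ of the families
$(f_j)_{j\in I}$ with $|I|=k$. Where $W_k\ne0$, it represents a
$k$-dimensional subspace $P_k(z)\subset V$. With a constant $C_0$ to be fixed
in the next lemma, put
\[
e_k=\log\frac{|f|^k(C_0\Lambda\lambda)^{\binom k2}}{|W_k|},\qquad
\delta_k=e_{k-1}-2e_k+e_{k+1}.
\]
Thus $e_0=e_1=0$, and $e_k=+\infty$ at the zeros of $W_k$. We use $\delta_k$
only for $1\le k<m$ and where $W_k\ne0$. By the Pl\"ucker formula (see
\cite{F4}), the speed of the holomorphic curve $P_k$ in the Grassmannian is,
up to normalization,
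\begin{equation}\label{speed}
h_k=\frac{|W_{k-1}||W_{k+1}|}{|W_k|^2}=C_0\Lambda\lambda\,e^{-\delta_k}.
\end{equation}

\begin{lemma}\label{wr}
For a suitable $C_0$ depending only on $m$, we have $e_k\ge0$ for all $k$.
Moreover, if $|I|=k$ and $W_I\ne0$, then
\[
\Bigl(1-\frac{m^2}{\Lambda}\Bigr)\sum_{j\in I}\mu_j
\le e_k+\log\frac{|W_k|}{|W_I|}.
\]
\end{lemma}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. Apply Lemma \ref{landau} to the
disc with center $z_0$ and radius $1-|z_0|$. We obtain an $i$ such that
$\log|f_j/f_i|\le C\Lambda$ for all $j$ on the concentric disc ten times
smaller. At $z_0$ we have $\log|f_j/f_i|\ge-\mu_j$. By the
Borel--Carath\'eodory inequality, the $n$th derivative of $\log(f_j/f_i)$ at
$z_0$ is at most $C(\Lambda+\mu_j)\lambda^n$ in modulus for $1\le n<m$.
Hence, at $z_0$,
\[ |(f_j/f_i)^{(n)}|\le C|f_j/f_i|\,((\Lambda+\mu_j)\lambda)^n. \]
Dividing $k$ functions by $f_i$ divides their Wronskian by $f_i^k$. With
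$\mu_I=\sum_{j\in I}\mu_j$, it follows that
\[
|W_I|\le C((\Lambda+\mu_I)\lambda)^{\binom k2}|f|^ke^{-\mu_I}
\le C(\Lambda\lambda)^{\binom k2}|f|^ke^{-(1-m^2/\Lambda)\mu_I}.
\]
Both assertions follow when $C_0$ is large.
\end{proof}

The next lemma is a version of Fujimoto's auxiliary flat metric argument
\cite{F1}. Since the weight is only subharmonic, we use the Schwarz lemma on
geodesic balls, as in Yau \cite{Y} and Troyanov \cite{T}.

\begin{lemma}\label{dist}
Let $0\le\tau<1$, and let $v$ be a continuous subharmonic function on $D$
with $|f|e^v\le\lambda^\tau$. Then the distance from $0$ to the boundary in
the metric $|f||dz|$ is at most $2e^{-v(0)}/(1-\tau)$.
\end{lemma}

\begin{proof}
It is enough to bound the distance to each circle $|z|=r<1$. By uniform
approximation we may assume that $v$ is smooth near $|z|\le r$. Put
$\psi=e^{-v/(1-\tau)}$. The metric $\psi|dz|$ has nonnegative curvature. Let
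$\Delta_1$ be its Laplacian, $t$ the distance from $0$ in this metric, and
$R$ the distance from $0$ to $|z|=r$.

The function $(R^2-t^2)\lambda/\psi$ attains its maximum over $\{t\le R\}$ at
an interior point. By Laplacian comparison, $\Delta_1t^2\le4$ in the sense of
barriers. Also $\Delta_1\log(\lambda/\psi)\ge(\lambda/\psi)^2$. So at the
maximum point
\[ 0\ge(\lambda/\psi)^2-\frac{4R^2}{(R^2-t^2)^2}. \]
Consequently $\lambda/\psi\le2R/(R^2-t^2)$ on the whole ball $\{t<R\}$.
Taking $z=0$ gives $R\le\psi(0)$. Along a shortest geodesic of $\psi|dz|$
from $0$ to $|z|=r$,
\[
\int|f||dz|\le\int_0^R(\lambda/\psi)^\tau dt
\le\int_0^R\Bigl(\frac2{R-t}\Bigr)^\tau dt
\le\frac{2R^{1-\tau}}{1-\tau}\le\frac{2e^{-v(0)}}{1-\tau}.\qedhere
\]
\end{proof}

We now need a quantitative substitute for the weights of Nochka \cite{N},
which Ru \cite{R} used to treat degenerate Gauss maps. Let $1\le k\le m$ and
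$a=m-k$. For a set $E\subset\{1,\dots,q\}$ with $|E|\le a$, define
\[
\theta=\theta(k,E)=
\begin{cases}1+2a/k,&|E|<a,\\ 1+2a/(k+1),&|E|=a.\end{cases}
\]
Then $m\le\theta k\le2m-k$. For $a\ge1$ we have
\[
\Bigl(1+\frac{2a}k\Bigr)\binom{k+1}2
=\Bigl(1+\frac{2a}{k+1}\Bigr)\binom{k+1}2+a
=\frac{m(m+1)}2-\binom a2 .
\]
Hence $q-|E|-\theta\binom{k+1}2\ge1+\binom{a-1}2\ge a^2/5$. Including the
case $a=0$, we obtain
\begin{equation}\label{count}
q-|E|-\theta\binom{k+1}2\ge t_k:=\max\{1,a^2/5\}.
\end{equation}

For a $k$-dimensional subspace $P\subset V$, let $s_E(P)$ be the minimum of
the $i$th largest singular value of $\pr_T|_P$, taken over all $1\le i\le k$
and all sets $T$ disjoint from $E$ with $|T|>(i-1)\theta$. The function $s_E$
is Lipschitz on the Grassmannian, with constant at most $C$.

\begin{lemma}\label{delete}
There is a number $\epsilon=e^{-\Lambda}/C$ such that every $k$-dimensional
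subspace $P\subset V$ satisfies $s_E(P)\ge\epsilon$ for some $E$ with
$|E|\le m-k$.
\end{lemma}

\begin{proof}
For $c\in\C^q$ let $\|c\|_P$ be the norm of the functional $\sum c_j\xi_j$ on
$P$. Suppose that $X\subset\C^U$ is a subspace with
$\|c\|_P<e^{-\Lambda}|c|$ for all nonzero $c\in X$. We claim that
\begin{equation}\label{alt}
\dim X\le a\quad\text{or}\quad|U|-\dim X\ge k.
\end{equation}
If not, take a set $J$ with $|J|=m$ that contains $U$ or is contained in $U$.
Then $\dim(X\cap\C^J)>a$. So some nonzero $c\in X\cap\C^J$ gives a functional
vanishing on the orthogonal complement of $P$ in $V$. For this $c$,
condition \eqref{gp} gives $\|c\|_P=\|c\|_V\ge e^{-\Lambda}|c|$, a
contradiction.

Let $\epsilon<e^{-\Lambda}$. Let $r(T)$ be the number of singular values of
$\pr_T|_P$ that are at least $\epsilon$, and put $\nu(T)=|T|-r(T)$. Choose a
subspace $X_T\subset\C^T$ of dimension $\nu(T)$ on which
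$\|c\|_P\le\epsilon|c|$. By \eqref{alt}, $r(T)<k$ implies $\nu(T)\le a$.
Taking a largest minor of an orthonormal basis of $X_T$, we find
$E(T)\subset T$ with $|E(T)|=\nu(T)$ and $|c|\le C|\pr_{E(T)}c|$ on $X_T$.

Consider sets $T_1,\dots,T_n$, with $n\le m$, such that each $T_i$ is
disjoint from $E(T_1)\cup\dots\cup E(T_{i-1})$. If $c=\sum c^{(i)}$ with
$c^{(i)}\in X_{T_i}$, then projection to $E(T_i)$ gives
\[ |c^{(i)}|\le C\bigl(|c|+|c^{(1)}|+\dots+|c^{(i-1)}|\bigr). \]
Thus $\sum|c^{(i)}|\le C_1|c|$, where $C_1\ge1$ depends only on $m$. In
particular the sum of the $X_{T_i}$ is direct. Fix
$\epsilon=e^{-\Lambda}/(2C_1)$. Then \eqref{alt} applies to this sum, with
$U=\bigcup T_i$, and gives
\begin{equation}\label{alt2}
\sum\nu(T_i)\le a\quad\text{or}\quad\sum r(T_i)\ge k.
\end{equation}

Call $T$ \emph{bad} if $r(T)<k$ and $2a\,r(T)<k\,\nu(T)$. A bad set has
$1\le\nu(T)\le a$. Choose bad sets $T_1,T_2,\dots$, each disjoint from the
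preceding $E(T_i)$, as long as possible. If $\sum\nu(T_i)$ ever exceeded $a$,
then at the first such step it would be at most $2a$. This would give
$\sum r(T_i)<k$, contrary to \eqref{alt2}. So the process stops, and
$E=\bigcup E(T_i)$ has at most $a$ elements.

Let $T$ be disjoint from $E$, with $r(T)<k$. We show that
$|T|\le\theta r(T)$. This is clear if $\nu(T)=0$. If $|E|<a$, it holds because
$T$ is not bad. In the remaining case $|E|=a\ge\nu(T)\ge1$, and
$\sum r(T_i)<k/2$. Appending $T$ to the sequence and using \eqref{alt2}, we
get $r(T)>k/2$. Hence $\nu(T)\le a\le2a\,r(T)/(k+1)$, as required.

It follows that $r(T)\ge i$ whenever $T$ is disjoint from $E$, $i\le k$ and
$|T|>(i-1)\theta$. This says that $s_E(P)\ge\epsilon$.
\end{proof}

With this $\epsilon$, define the open sets
\[ \Omega_{k,E}=\{z\in D: W_k(z)\ne0,\ s_E(P_k(z))>\epsilon/4\}. \]

\begin{lemma}\label{smt}
On $\Omega_{k,E}$,
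\[
\sum_{j\notin E}(\mu_j-\Lambda)^+\le(1+C/\Lambda)\,\theta\,(e_k+k\Lambda).
\]
\end{lemma}

\begin{proof}
Fix the point, and order the indices outside $E$ by decreasing $\mu_j$. For
$1\le i\le k$ let $T_i$ consist of the first $\lfloor(i-1)\theta\rfloor+1$ of
them; there are enough indices by \eqref{count}. The map $\pr_{T_i}|_{P_k}$
has at least $i$ singular values greater than $\epsilon/4$. So we can choose
successively $j_i\in T_i$ such that the coordinate $\xi_{j_i}$ has norm at
least $\epsilon/(4\sqrt q)$ on
\[ P_k\cap\{\xi_{j_1}=\dots=\xi_{j_{i-1}}=0\}. \]
For $I=\{j_1,\dots,j_k\}$, the quotient $|W_I|/|W_k|=|\det(\pr_I|_{P_k})|$ is
the product of these norms. Lemma \ref{wr} therefore gives
\[ \sum_{j\in I}\mu_j\le(1+C/\Lambda)(e_k+k\Lambda). \]

For $t\ge\Lambda$ let $n(t)$ be the number of $j\notin E$ with $\mu_j>t$.
Then $n(t)<m\le\theta k$, and $\mu_{j_i}>t$ whenever $(i-1)\theta<n(t)$. Thus
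$n(t)\le\theta\,|\{j\in I:\mu_j>t\}|$. Integration over $t\ge\Lambda$
completes the proof.
\end{proof}

\section{Proof of the main theorem}

The main step is to bound the distance to the boundary in the metric
$|f||dz|$. Let $\gamma_k>\binom k2$ and $\kappa_k$, for $1\le k\le m$, be
numbers depending only on $m$, with $\kappa_1=0$. Write $\bar\mu_E$ for the
mean of the $\mu_j$ with $j\notin E$. On $\Omega_{k,E}$ put
\[
y_{k,E}=\frac{(\gamma_k+k)\bar\mu_E-e_k}{\gamma_k}+\kappa_k\Lambda .
\]
Call the pair $(k,E)$ \emph{regular} at $z$ if $W_k(z)\ne0$ and
$s_E(P_k(z))\ge\epsilon$. By Lemma \ref{delete}, there is a regular pair
$(k,E)$ for every $k$ with $W_k(z)\ne0$. Call $(k,E)$ \emph{dominant} at $z$
if $z\in\Omega_{k,E}$ and $y_{k,E}(z)\ge y_{l,E'}(z)$ for every pair $(l,E')$
that is regular at $z$. Since $y_{1,E'}\ge0$, a dominant pair has
$y_{k,E}(z)\ge0$.

\begin{lemma}\label{glue}
Suppose that, for some $\alpha,c>0$ depending only on $m$,
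\begin{enumerate}
\item[(i)] $y_{k,E}\le\alpha\Lambda-c\,e_k$ on $\Omega_{k,E}$ for all pairs
$(k,E)$;
\item[(ii)] $\delta_k(z)\ge(1+\frac1{2m})\Lambda$ whenever $k<m$ and $(k,E)$
is dominant at $z$.
\end{enumerate}
Then the distance from $0$ to the boundary in the metric $|f||dz|$ is at most
$Ce^{\alpha\Lambda}|f(0)|$.
\end{lemma}

\begin{proof}
On the Grassmannian of $k$-planes in $V$, choose a smooth function
$\Phi_{k,E}$ with values in $[0,1]$ that equals $0$ where $s_E\ge\epsilon$,
equals $1$ where $s_E\le\epsilon/2$, and has Hessian at most
$C\epsilon^{-2}$. It is obtained by mollifying a Lipschitz cutoff of $s_E$ at
scale $\epsilon/C$. For $k=m$ the Grassmannian is a point, and
$\Phi_{m,\emptyset}=0$. Put
\[
\tilde y_{k,E}=y_{k,E}-(\alpha+1)\Lambda\,\Phi_{k,E}(P_k),\qquad
Y(z)=\max\{\tilde y_{k,E}(z):z\in\Omega_{k,E}\}.
\]
For a regular pair $\tilde y_{k,E}=y_{k,E}$. Hence $0\le Y\le\alpha\Lambda$,
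and any pair attaining the maximum is dominant.

At a boundary point of $\Omega_{k,E}$ in $D$, either $W_k=0$, so that
$e_k\to+\infty$, or $s_E(P_k)=\epsilon/4$, so that $\Phi_{k,E}(P_k)=1$ nearby.
In both cases (i) shows that $\tilde y_{k,E}\le-1$ near that point.
Therefore $Y$ is continuous.

Fix $\tau<1$ greater than all the numbers $\binom k2/\gamma_k$, and set
\[ v=Y-\alpha\Lambda-\log|f|+\tau\log\lambda . \]
We show that $v$ is subharmonic. Let $(k,E)$ attain the maximum at $z_0$, and
let $w$ be defined like $v$, with $\tilde y_{k,E}$ in place of $Y$. Near $z_0$
the function $w$ is smooth and $w\le v$, with equality at $z_0$. The terms in
$\log|f|$ cancel, so that up to a harmonic function $w$ equals
\[
\frac1{\gamma_k}\log|W_k|+\Bigl(\tau-\frac1{\gamma_k}\binom k2\Bigr)\log\lambda
-(\alpha+1)\Lambda\,\Phi_{k,E}(P_k).
\]
The first term is subharmonic, and the Laplacian of the second is at least
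$\lambda^2/C$. The third vanishes if $k=m$. If $k<m$, then, since $P_k$ is
holomorphic, \eqref{speed} and (ii) bound the modulus of its Laplacian at
$z_0$ by
\[
C\Lambda\epsilon^{-2}h_k^2\le C\Lambda^3e^{2\Lambda-2\delta_k}\lambda^2
\le C\Lambda^3e^{-\Lambda/m}\lambda^2 .
\]
As $\Lambda$ is large, $\Delta w(z_0)>0$. Thus $v$ satisfies the sub-mean
value inequality on small circles about $z_0$, and so $v$ is subharmonic.

Finally, $|f|e^v\le\lambda^\tau$ and $v(0)\ge-\alpha\Lambda-\log|f(0)|$. Now
apply Lemma \ref{dist}.
\end{proof}

It remains to choose the numbers $\gamma_k$ and $\kappa_k$.

\begin{lemma}\label{choice}
The hypotheses of Lemma \ref{glue} can be satisfied with
$\alpha=200^m-1$ if $q=m(m+1)/2+1$, and with $\alpha=7/4$ if $q=8m^4$.
\end{lemma}

\begin{proof}
\emph{Case 1: $q=m(m+1)/2+1$.} Define the increasing sequence $\gamma_k$ by
\[ \gamma_k+k=\Bigl(1+\frac1{4q}\Bigr)\binom{k+1}2 . \]
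Starting from $\kappa_1=0$, define recursively
\[
\alpha_k=\kappa_k+1+\frac{2k}{\gamma_k},\qquad
\kappa_{k+1}=\Bigl(1+\frac{4q}{t_k}\Bigr)\alpha_k+2 .
\]
By \eqref{count}, $\theta\binom{k+1}2/(q-|E|)\le1-t_k/q$. We may assume that
$(1+\frac1{4q})(1+C/\Lambda)\le1+\frac1{2q}$, with $C$ as in Lemma \ref{smt}.
That lemma then gives
\[
(\gamma_k+k)\bar\mu_E\le(\gamma_k+k)\Lambda
+\Bigl(1-\frac{t_k}{2q}\Bigr)(e_k+k\Lambda),
\]
and hence
\begin{equation}\label{upper}
y_{k,E}\le\alpha_k\Lambda-\frac{t_k}{2q\gamma_k}\,e_k .
\end{equation}
The $\alpha_k$ increase, so (i) holds for any $\alpha\ge\alpha_m$.

Let $(k,E)$ be dominant at $z$, with $k<m$. Since $y_{k,E}\ge0$,
\eqref{upper} gives $e_k\le2q\gamma_k\alpha_k\Lambda/t_k$. If $W_{k+1}(z)=0$,
then $\delta_k=+\infty$. Otherwise, comparison with a regular pair $(k+1,E')$
gives
\[
\alpha_k\Lambda\ge y_{k+1,E'}\ge\kappa_{k+1}\Lambda-e_{k+1}/\gamma_{k+1}.
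\]
As $\gamma_{k+1}\ge\max\{\gamma_k,1\}$, we obtain
\[
e_{k+1}\ge\gamma_{k+1}\Bigl(\frac{4q\alpha_k}{t_k}+2\Bigr)\Lambda
\ge2e_k+2\Lambda .
\]
Since $e_{k-1}\ge0$, this proves (ii).

To estimate $\alpha_m$, note that $m^2/2<q\le7m^2/9$, that $q/t_k\ge5/2$, and
that $57\le\alpha_1=1+8q\le7m^2$. Therefore
\[
\alpha_{k+1}\le\Bigl(1+\frac{4q}{t_k}\Bigr)\alpha_k+7
\le\frac{9q}{2t_k}\,\alpha_k\le\frac{35m^2}{2(m-k)^2}\,\alpha_k .
\]
Using $m^{m-1}/(m-1)!\le e^{m-1}$ and $35e^2/2<130$, we find
$\alpha_m\le7m^2\,130^{m-1}\le200^m-1$.

\medskip
\emph{Case 2: $q=8m^4$.} Take
\[
\gamma_k=k(k+m),\qquad\kappa_k=\frac{3(k-1)}{4m},
\]
and write
\[
\beta_k=\gamma_k+k,\qquad\eta=\frac m{q-m}=\frac1{8m^3-1},\qquad
\bar\mu=\frac1q\sum_{j=1}^q\min\{\mu_j,\Lambda\}.
\]
The mean of $\min\{\mu_j,\Lambda\}$ over $j\notin E$ differs from $\bar\mu$ by
at most $\eta\Lambda$. Since $\theta k\le2m-1$ and $\Lambda$ is large, the
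factor $(1+C/\Lambda)\theta$ in Lemma \ref{smt} is at most $2m/k$. So on
$\Omega_{k,E}$,
\begin{equation}\label{mean}
-\eta\Lambda\le\bar\mu_E-\bar\mu\le\zeta_k:=3\eta\Lambda+\frac{2\eta}k\,e_k .
\end{equation}
We have $\bar\mu\le\Lambda$, $\beta_k/\gamma_k\le5/4$ and
$2\eta\beta_k/k\le1/2$. Hence
\[
y_{k,E}\le\Bigl(1+\frac1{k+m}+\kappa_k+4\eta\Bigr)\Lambda-\frac{e_k}{2\gamma_k}.
\]
The coefficient of $\Lambda$ increases with $k$. At $k=m$ it is
$\frac74-\frac1{4m}+4\eta\le\frac74$. This proves (i).

Let $(k,E)$ be dominant at $z$, with $k<m$, and put $Z=y_{k,E}(z)$. Extend
the formulas for $\gamma_l,\beta_l,\kappa_l$ to $l=0$, and set
\[ \phi(l)=\beta_l\bar\mu+\gamma_l(\kappa_l\Lambda-Z). \]
Then, at $z$,
\begin{equation}\label{three}
e_k\le\phi(k)+\beta_k\zeta_k,\qquad
e_l\ge\phi(l)-\beta_l\eta\Lambda\quad(l=k\pm1).
\end{equation}
The first inequality follows from \eqref{mean}. The second is trivial if
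$l=0$ or $W_l(z)=0$. Otherwise it follows from \eqref{mean} and
$Z\ge y_{l,E'}$, where $(l,E')$ is regular.

With $X=\bar\mu+\kappa_k\Lambda-Z$ we have
\[ \phi(l)=l\bar\mu+\gamma_l\Bigl(X+\frac{3(l-k)}{4m}\Lambda\Bigr). \]
Consequently
\[
\phi(k-1)-2\phi(k)+\phi(k+1)=2X+\Bigl(\frac32+\frac{3k}m\Bigr)\Lambda,
\]
and by \eqref{three},
\[ \gamma_kX=\phi(k)-k\bar\mu\ge e_k-\beta_k\zeta_k-k\Lambda . \]
Combining these with \eqref{three} and $\beta_{k-1}+\beta_{k+1}=2\beta_k+2$,
we obtain
\begin{align*}
\delta_k\ge{}&\frac2{\gamma_k}\bigl(e_k-(\gamma_k+1)\beta_k\zeta_k\bigr)\\
&+\Bigl(\frac32+\frac3m-\frac2{k+m}-2(\beta_k+1)\eta\Bigr)\Lambda .
\end{align*}
Since $k<m$, we have $\gamma_k+1\le2m^2-m$ and $\beta_k\le2mk$. Thus
\[ (\gamma_k+1)\beta_k\,\frac{2\eta}k\le(8m^3-4m^2)\eta\le1, \]
so the total coefficient of $e_k$ is nonnegative. As $\gamma_k\ge4$ and
$\beta_k+1\le2m^2$, the terms containing $\eta\Lambda$ add up to at most
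$19m^2\eta\Lambda\le\frac5{2m}\Lambda$ in modulus. Therefore
\[
\delta_k\ge\Bigl(\frac32+\frac3m-\frac12-\frac5{2m}\Bigr)\Lambda
=\Bigl(1+\frac1{2m}\Bigr)\Lambda,
\]
which is (ii).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Discarding hyperplanes does not decrease $L$. So we may assume that
$q=m(m+1)/2+1$ and $A=200^m$, or that $q=8m^4$ and $A=2$. Let $L_+\le1$ be the
largest of the numbers $|\det(\ell_{j_1},\dots,\ell_{j_m})|$. We prove the
stronger estimate
\begin{equation}\label{fine}
|K(p)|^{1/2}d(p)\le C\,L_+^{-2}\,(L_+/L)^{A}.
\end{equation}

Passing to the universal cover changes neither $K(p)$ nor $d(p)$. We may
therefore take $M$ to be $D$ or $\C$, with $p=0$. The map
$F=\sqrt2\,\partial x/\partial z$ is holomorphic and represents the Gauss
map, and
\[ ds=|F||dz|,\qquad |K|^{1/2}=\sqrt2\,\frac{|F\wedge F'|}{|F|^3}. \]

Consider $\ell=(\ell_1,\dots,\ell_q):\C^m\to\C^q$, and let $V$ be its image.
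The singular values of $\ell$ are at most $\sqrt q$. By the Cauchy--Binet
formula their product $\Pi$ lies between $L_+$ and $CL_+$. Hence
\begin{equation}\label{norms}
C^{-1}L_+|\xi|\le|\ell(\xi)|\le\sqrt q\,|\xi|\qquad(\xi\in\C^m).
\end{equation}
For $|J|=m$, the map $\pr_J|_V$ has norm at most $1$ and determinant of
modulus at least $L/\Pi$. Its least singular value is therefore at least
$L/\Pi$. So \eqref{gp} holds with $e^\Lambda=CL_+/L$, and by increasing $C$ we
make $\Lambda$ as large as was required. The components of $f=\ell(F)$ have
no zeros.

If $M=D$, the inequality $e_2\ge0$ gives $|f\wedge f'|\le C\Lambda|f|^2$ at
$0$. If $M=\C$, the same inequality for $f(Rz)$, with $R\to\infty$, shows that
$K(p)=0$. So let $M=D$. The quotient $|F\wedge F'|/|F|$ is the distance from
$F'$ to the line $\C F$. By \eqref{norms} it is at most $C/L_+$ times the
corresponding quotient for $f$. Thus
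\[ |K(p)|^{1/2}\le\frac{C\Lambda}{L_+|f(0)|}. \]
By \eqref{norms} and Lemmas \ref{glue} and \ref{choice},
\[ d(p)\le CL_+^{-1}e^{\alpha\Lambda}|f(0)|,\qquad\alpha\le A-\tfrac14 . \]
Multiplying the last two inequalities gives \eqref{fine}, and with it (a) and
(b).

It remains to show that the exponent $2$ cannot be lowered when $m\ge4$.
Complete the vectors
\[
v_1=\tfrac1{\sqrt2}(1,i,0,0,\dots,0),\qquad
v_2=\tfrac1{\sqrt2}(0,0,1,i,0,\dots,0)
\]
to a unitary basis of $\C^m$, with coordinates $w_1,\dots,w_m$. For $0<t<1$
put $F(z)=zv_1+tv_2$ on $D$. This map has no zeros, and the sum of the squares
of its standard components vanishes. So $x=\sqrt2\operatorname{Re}\int F\,dz$
is a minimal immersion. It satisfies
\[ |K(0)|^{1/2}=\sqrt2\,t^{-2},\qquad d(0)\ge\int_0^1r\,dr=\tfrac12 . \]
For any $q\ge m$, its Gauss map omits the hyperplanes
\[ tw_1+jw_2+j^2w_3+\dots+j^{m-1}w_m=0\qquad(1\le j\le q), \]
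because the left side takes the value $t(z+j)\ne0$ on $F$. The determinant of
any $m$ of these forms is $t$ times a nonzero Vandermonde determinant. Hence
$L$ and $L_+$ are comparable to $t$, with constants depending only on $m$ and
$q$. As $t\to0$ we have $L\to0$ and $|K(0)|^{1/2}d(0)\ge c(m,q)L^{-2}$, with
$c(m,q)>0$.
\end{proof}

\begin{remark}
By \eqref{fine}, a bound of order $L^{-2}$ holds for every $q>m(m+1)/2$ as
long as the ratio $L_+/L$ stays bounded. The example above shows that this
order is optimal within that class too. What remains open, for
$m(m+1)/2<q<8m^4$, is the best power of $L_+/L$ in \eqref{fine}.
\end{remark}

\end{document}
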